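# Edge-Weighted Online Matching with KIID Edge Arrivals: Beyond Integral Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li and Wu (2026) introduced online matching with known i.i.d. (KIID) edge arrivals. They beat $1-1/e$ for unweighted graphs with integral arrival rates, and left edge weights and arbitrary rates open. We study the problem with both.

Let $\gamma^*\approx 0.613$ be the solution of
$$\int_0^1\frac{\gamma^*\,dk}{\big(1-\gamma^*(1-k+k\ln k)\big)^2}=1 .$$
We prove that no online algorithm is better than $\gamma^*$-competitive, even on bipartite graphs. Hence $1-1/e$, which is achievable with integral rates, is impossible without them. We also give an explicit algorithm for general graphs whose ratio tends to $\gamma^*$ as the arrival rate between each pair of vertices tends to zero. Thus $\gamma^*$ is the exact optimal ratio for vanishing rates, a matching analogue of the Hill–Kertz constant $0.745$. With no assumption on the rates, we break the $1/2$ barrier, obtaining $0.55$ on bipartite graphs and $0.51$ on general graphs.

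## 1 Introduction

Online matching goes back to Karp, Vazirani and Vazirani [KVV90]. Feldman et al. [FMMM09] proposed its stochastic version, in which online vertices are drawn i.i.d. from a known distribution. For vertex arrivals, the optimal unweighted ratio is now known to be $1-e^{1-e}$ [DFM26], and $0.662$ is achievable with edge weights [Yan25].

Much less is known when the edges arrive. In the model of Feng, Li and Wu [FLW26], all vertices of a type-graph are offline. Edges are drawn i.i.d. from a known distribution, and each must be selected or discarded on arrival. The *arrival rate* of an edge type is its expected number of appearances.

For integral rates, [FLW26] obtain $1-1/e$ with edge weights and $0.6342$ without. They ask whether $1-1/e$ can be surpassed with weights, and whether a ratio significantly above $0.5$ is possible for arbitrary rates. Integrality is a strong assumption: it excludes large markets in which any particular pair is unlikely to meet.

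### 1.1 Discussion on Natural Algorithms

With integral rates, one can fix a maximum weight matching of the type-graph and wait for its edges. This fails for small rates, since most of those edges never arrive.

The usual alternative is to round a fractional matching at a constant pace. This gives $(1-e^{-2})/2\approx0.432$ [FLW26]. In the related model of independent edges in random order, contention resolution gives $0.474$ on general graphs and $0.476$ on bipartite graphs [MMG25]. It gives $1/2$ when the edge probabilities vanish [MMN24].

No analysis against the fractional matching LP can go further. On $K_{n,n}$ with rate $1/n$ per edge, that LP has value $n$, while an online algorithm matches only about $n/2$ edges [MMG25]. To our knowledge, no ratio above $1/2$ was known for weighted edge arrivals with non-integral rates, even vanishing ones. This leads to the following question.

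> *What fraction of the offline optimum can be guaranteed without integral rates?*

### 1.2 Our Results

Let $h(k)=1-k+k\ln k$, with $h(0)=1$. Let $\gamma^*$ be the unique solution in $(0,1)$ of
$$\int_0^1\frac{\gamma\,dk}{(1-\gamma h(k))^2}=1. \tag{1}$$
The left side increases with $\gamma$. Numerically, it equals $0.992$ at $\gamma=0.61$ and $1.022$ at $\gamma=0.62$, and $\gamma^*\approx0.613$.

Call an instance *$\delta$-small* if the total arrival rate between any two vertices is at most $\delta$. The total rate at a vertex is unrestricted. As in [FLW26], ratios are asymptotic in the number of arrivals.

> **Main Theorem.** For edge-weighted online matching with KIID edge arrivals:
>
> 1. There is a $(\gamma^*-O(\delta^{1/11}))$-competitive algorithm for $\delta$-small instances on general graphs.
> 2. For every $\delta>0$, no algorithm is better than $\gamma^*$-competitive, even on $\delta$-small bipartite instances.
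> 3. For arbitrary rates, there is a $0.55$-competitive algorithm on bipartite graphs and a $0.51$-competitive algorithm on general graphs.

**Main Idea of the Algorithm.** Let $x_e$ be the LP value of an edge type and $\lambda_e$ its rate. If $x_e/\lambda_e$ is small, the type arrives much more often than it is needed, so it can wait. We admit types in decreasing order of $x_e/\lambda_e$. We lower the threshold more slowly as pairs of unmatched vertices become scarce.

**Remark 1.** Replacing the exponent $2$ in (1) by $1$ gives the equation for the optimal single-item i.i.d. prophet constant $0.745$ [HK82, Ker86, CFHOV17].

**Remark 2.** Part 2 separates arbitrary rates from integral rates, and weighted edge arrivals from weighted vertex arrivals. It also improves the upper bound $0.6867$ of Soto and Verdugo [SV24] for i.i.d. auctions with bundles of size two, which contain our model.

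**Remark 3.** We do not determine the optimal ratio for arbitrary rates; it lies in $[0.51,\gamma^*]$. The algorithm of Part 1 is explicit once an LP is solved. Those of Part 3 use exact probabilities of their own executions, and we make no claim about their running time.

### 1.3 Our Techniques

The Natural LP implies that the threshold rule uses at most a $\gamma h(k)$ fraction of any vertex by the time the threshold reaches $k$. If the endpoints of an edge were independent, both would be unmatched with probability at least $(1-\gamma h(k))^2$. Equation (1) says that the schedule would then finish exactly on time. The difficulty is that the endpoints are not independent.

**Small rates.** Jensen's inequality turns *upper* bounds on the probability that single vertices are unmatched into a *lower* bound for pairs. That lower bound keeps the algorithm on schedule, which in turn gives the upper bounds. No concentration or local tree approximation is needed.

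**Arbitrary rates.** Here we work with vertices that have not yet been offered any edge, whose joint law is explicit.

**Hardness.** We build a hierarchy of rapidly growing levels with equal total value. Offline, each vertex takes its best edge to the next level almost without conflict. Online, the next level is being consumed at the same time. A potential function and the rearrangement inequality show that treating the levels differently does not help.

### 1.4 Other Related Works

**Unweighted edge arrivals.** The ratio $1/2$ is optimal in adversarial order [GKMSW19]. For an unknown simple graph in random order, Feng, Li and Yang [FLY26] obtain $0.5445$, and $0.5535$ on triangle-free graphs. Those results do not cover weights.

**Ideas that we reuse.** The Natural LP is from [TAT18, HS21], and its edge version is from [FLW26]. Inequality (2) below is a case of the converse Jensen inequality of [HS21]. Delaying edges with small $x_e/\lambda_e$ appears for vertex arrivals in [Yan24, Yan25].

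Selecting edges with exactly prescribed probabilities is from [EFGT22], as is improving the union bound through the event that both endpoints are matched; see also [MMG25]. Induction over continuous time is used in [MM24]. Parts (a) and (b) of Lemma 3.2 are the classical alternating-path property of greedy matching.

## 2 Preliminaries

The type-graph $G(V,E)$ is a finite loopless multigraph. Each type $e$ has a weight $w_e\ge0$ and a rate $\lambda_e>0$. Let $E(u)$ be the set of types incident to $u$. A vertex is *free* if it is currently unmatched. We write $\mathsf{ALG}$ for the weight of the online matching and $\mathsf{OPT}$ for the maximum weight of a matching among the arrived edges. The competitive ratio is the infimum of $\mathbb E[\mathsf{ALG}]/\mathbb E[\mathsf{OPT}]$.

In the KIID model there are $m=\sum_e\lambda_e$ arrivals, each of type $e$ with probability $\lambda_e/m$. In the *Poisson model*, the types arrive as independent Poisson processes of rates $\lambda_e$ during $[0,1]$. The following standard equivalence (cf. [HS21, Yan25]) is proved in Appendix A. From now on we work in the Poisson model.

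**Lemma 2.1.** *On any instance, the best ratios in the two models differ by $O(m^{-1/3})$.*

**Natural LP.** Maximize $\sum_e w_ex_e$ over $x\ge0$, subject to
$$\sum_{e\in S}x_e\le 1-\exp\Big(-\sum_{e\in S}\lambda_e\Big)\qquad\forall u\in V,\ S\subseteq E(u).$$
The probabilities with which the types appear in the offline optimum are feasible, so the LP value is at least $\mathbb E[\mathsf{OPT}]$.

Fix an optimal solution $x$ and let $p_e=x_e/\lambda_e<1$. Applying the constraint to $S=\{e\in E(u):p_e>k\}$ gives, for $k\in[0,1]$,
$$\sum_{e\in E(u)}\lambda_e(p_e-k)^+\le\sup_{q\ge0}\,(1-e^{-q}-kq)=h(k). \tag{2}$$

For a quantity indexed by types, the subscript $uv$ denotes its sum over the types between $u$ and $v$. The subscript $u$ denotes its sum over $E(u)$. For example, $x_u\le1$.

## 3 Paced Threshold Matching

The algorithm runs on a virtual clock $s\in[0,1]$. Its parameters are a target ratio $\gamma$, a number $\eta\in(0,1)$, and a continuous non-increasing *pace* $Y:[0,1]\to(0,1]$. Define
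$$a_e(s)=\begin{cases}\mathbf 1[p_e>1-s],& s<1-\eta\quad\text{(first phase)},\\ \min\{1,p_e/\eta\},& s\ge1-\eta\quad\text{(second phase)}.\end{cases}$$
Virtual time $s$ corresponds to real time $t(s)=\gamma\int_0^s ds'/Y(s')$. We will always ensure that $T:=t(1)\le1$. Arrivals after $T$ are ignored.

> **Paced Threshold Matching.** For an edge of type $e$ arriving at time $t(s)$:
>
> 1. With probability $a_e(s)$, call it an *offer*. Otherwise discard it.
> 2. If it is an offer and both endpoints are free, select it according to an *acceptance rule*.

Sections 3.2–3.4 specify the parameters and the rule in each setting.

### 3.1 Analysis Framework

Let $z_e(s)=\gamma\lambda_ea_e(s)$ be the *planned flow* of type $e$. Its total is
$$\int_0^1z_e=\gamma\lambda_e\big((p_e-\eta)^++\min\{\eta,p_e\}\big)=\gamma x_e .$$
In virtual time, offers of type $e$ form a Poisson process of rate $z_e/Y$. Hence the algorithm is $\gamma$-competitive provided that $T\le1$ and
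$$\text{an offer at any time } s \text{ is selected with probability at least } Y(s). \tag{3}$$

We use the following notation.

- $P_{uv}(s)$ is the probability that $u$ and $v$ are both free at time $s$. It is continuous in $s$.
- $\ell_e(s)=\int_0^sz_e$ is the planned load, and $y_u=1-\ell_u$.
- $\alpha=\gamma h(\eta)$ and $Y_0=Y(1-\eta)$.
- In the second phase, $\sigma=(s-1+\eta)/\eta\in[0,1]$ measures progress, and $I(\sigma)=\int_0^\sigma d\sigma'/Y$.
- $L=\gamma h(1-s)$ in the first phase, and $L=\alpha+(\gamma-\alpha)\sigma$ in the second.

**Lemma 3.1.** *For every vertex $u$ and time $s$:*

*(a) $\ell_u(s)\le L(s)$.*

*(b) The expected number of offers at $u$ so far is at most $L/Y$ in the first phase. In the second phase it is at most*
$$\rho(\sigma):=\max\{\gamma I(\sigma),\ \alpha/Y_0+(\gamma-\alpha)I(\sigma)\}.$$

*(c) If $\alpha<1/2\le\gamma$ and $Y\ge1-2L$ in the first phase, then*
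$$T\le\gamma\Big(\frac{1-h(\eta)}{1-2\alpha}\ln(1-\ln\eta)+\eta I(1)\Big).$$

*Proof.* (a) In the first phase this is (2). In the second phase both sides are linear, and $\ell_u(1)\le\gamma$.

(b) The first claim follows from (a), since $Y$ is non-increasing. For the second, let $\alpha_u=\ell_u(1-\eta)\in[0,\alpha]$. The remaining load of $u$ is at most $\gamma-\alpha_u$ and is spread uniformly over $\sigma$. So the expected number of offers is at most $\alpha_u/Y_0+(\gamma-\alpha_u)I$. This is linear in $\alpha_u$, and $\rho$ is the larger of its values at the two extremes.

(c) The ratio $(1-2\gamma h)/(1-h)$ is non-increasing in $h$. So for $k\ge\eta$ we have $Y(1-k)\ge(1-h(k))\frac{1-2\alpha}{1-h(\eta)}$. Finally, $\int_\eta^1dk/(1-h(k))=\ln(1-\ln\eta)$. ∎

In Sections 3.2 and 3.3, the rule keeps each offer with a probability depending only on its endpoints and its time. It then runs Greedy on the kept offers, which we call *proposals*. Proposals form independent Poisson processes with deterministic rates $r_{uv}(s)$.

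Let $S_s$ be the set of free vertices. For $A\subseteq V$, let $S^A_s\subseteq V\setminus A$ be the set of free vertices when $A$ and all proposals touching it are deleted.

**Lemma 3.2.**

*(a) $|S_s\,\triangle\,S_s^A|\le|A|$.*

*(b) If $G$ is bipartite and $u,v$ are on opposite sides, then $v\in S_s$ implies $v\in S_s^{\{u\}}$.*

*(c) Let $r_{\max}(s)$ be the largest proposal rate of a pair. Then*
$$-\ln P_{uv}(s)\le\int_0^s\Big(5r_{\max}+\sum_{w\ne u,v}(r_{uw}+r_{vw})\Pr[w\in S_{s'}]\Big)ds'.$$

*Proof.* (a) The symmetric difference starts as $A$. It changes only when a proposal is selected in exactly one run. Then at least one endpoint leaves the difference, and at most one enters it.

(b) We maintain that $S^{\{u\}}\subseteq S$ on the side of $u$, and $S^{\{u\}}\supseteq S$ on the other side. Consider a proposal $ww'$ with $w$ on the side of $u$. If only the original run selects it, then $w\notin S^{\{u\}}$ already. If only the other run selects it, then $w'\notin S$ already. So both inclusions are preserved.

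(c) Let $A=\{u,v\}$. The two runs agree outside $A$ until a vertex of $A$ is matched. So $u$ and $v$ both stay free exactly when no proposal joins them and no proposal joins $A$ to a vertex currently in $S^A$. The process $S^A$ is independent of the proposals touching $A$. Therefore
$$P_{uv}(s)=\mathbb E\exp\Big(-\int_0^s\Big(r_{uv}+\sum_{w\in S^A_{s'}}(r_{uw}+r_{vw})\Big)ds'\Big).$$
Apply Jensen's inequality. By (a), at most two vertices of $S^A$ lie outside $S$, and each contributes at most $2r_{\max}$. ∎

### 3.2 Instances with Small Rates

Since $x_{uv}\le\lambda_{uv}$, the next theorem implies Part 1 of the Main Theorem.

**Theorem 3.3.** *If $x_{uv}\le\delta$ for all pairs $u,v$, then Paced Threshold Matching achieves ratio $\gamma^*-O(\delta^{1/11})$.*

*Proof.* Set
$$\eta=\delta^{1/11},\qquad b(s)=\frac1{\max\{1-s,\eta\}},\qquad \epsilon(s)=60\,\delta\exp\Big(10\int_0^sb\Big).$$
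Then $\epsilon(1)=60e^{10}\delta^{1/11}$, and we may assume that this is at most $1$. Let
$$\gamma=\frac{\gamma^*}{(1+\epsilon(1))(1+9\eta)},\qquad Y=\frac{(1-L)^2}{1+\epsilon}.$$
Since $L\le\gamma\le\gamma^*<2/3$, equation (1) gives $T\le(1+\epsilon(1))\,\gamma\,(1/\gamma^*+9\eta)\le1$.

The rule keeps an offer between $u$ and $v$ with probability $(1-L)^2/(y_uy_v)$, which is at most $1$ by Lemma 3.1(a). Thus $r_{uv}=(1+\epsilon)z_{uv}/(y_uy_v)$. From $a_e\le p_eb$ and $y_u\ge1/3$ we get
$$r_{\max}\le12\delta b,\qquad z_u/y_u\le2b .$$

To prove (3), it suffices to show that
$$P_{uv}(s)>\frac{y_u(s)\,y_v(s)}{1+\epsilon(s)}\qquad\text{for all }u\ne v\text{ and all }s. \tag{4}$$
This holds at time $0$. Suppose that it first fails at time $s$, for the pair $u,v$. Before $s$, each type $e$ is selected at rate at least $z_e$. So $\Pr[w\in S_{s'}]\le y_w(s')$ for all $w$ and all $s'\le s$. Lemma 3.2(c) now gives
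$$-\ln P_{uv}(s)\le\int_0^s\Big(60\delta b+(1+\epsilon)\Big(\frac{z_u}{y_u}+\frac{z_v}{y_v}\Big)\Big).$$
Since $\int_0^sz_u/y_u=-\ln y_u(s)$ and $\epsilon\ge60\delta$, we obtain
$$\ln\frac{y_u(s)y_v(s)}{P_{uv}(s)}\le\int_0^s(60\delta+4\epsilon)\,b\le5\int_0^s\epsilon b<\frac{\epsilon(s)}2\le\ln(1+\epsilon(s)).$$
So (4) holds at time $s$, a contradiction. ∎

### 3.3 Bipartite Instances

**Theorem 3.4.** *Paced Threshold Matching is $0.55$-competitive on bipartite graphs with arbitrary rates.*

*Proof.* Set $\gamma=0.55$ and $\eta=0.3$, so $\alpha\approx0.18634$. Let $Y=1-2L$ in the first phase. In the second phase, let $Y$ decrease linearly from $Y_0\approx0.62731$ to $0.12$. Then $I(1)=\ln(Y_0/0.12)/(Y_0-0.12)\approx3.2602$. Lemma 3.1(c) gives $T\le0.55\,(0.834+0.979)<1$.

The rule keeps an offer between $u$ and $v$ with probability $\min\{1,Y/P_{uv}\}$. Appendix A shows that this is well defined. For (3), we need $P_{uv}\ge Y$ whenever $u$ and $v$ are on opposite sides.

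No type is ever selected at a rate above $z_e$. So the union bound gives $P_{uv}\ge1-2L$, which settles the first phase. Now suppose that the claim holds on $[0,s]$, with $s$ in the second phase. We show that it is strict at $s$; by continuity, it then holds at all times.

Up to time $s$, each type is selected at exactly its planned rate. So $u$ is free with probability $y_u$, and $r_{uv}=z_{uv}/P_{uv}$. Let $F_u$ indicate that $u$ is free at time $s$. Let $N_u$ indicate that $u$ has had no proposal, and put $c_u=\mathbb E[N_u]$. Since $N_u\le F_u$ and $N_v\le F_v$,
$$F_uF_v\ge N_uF_v+F_uN_v-N_uN_v. \tag{5}$$

Let $R(s')=\int_0^{s'}r_{uv}$. The first proposal between $u$ and $v$ has density $\nu=r_{uv}e^{-R}$. We have
$$\mathbb E[N_uN_v]=c_uc_ve^{R(s)}=c_uc_v+c_uc_ve^{R(s)}\int_0^s\nu,\qquad \mathbb E[N_uF_v]=c_u\Pr\big[v\in S_s^{\{u\}}\big].$$
The event $v\in S_s^{\{u\}}$ contains two disjoint events.

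- The vertex $v$ is free. This inclusion is Lemma 3.2(b).
- All proposals at $v$ by time $s$ join it to $u$, there is at least one, and the first finds $u$ free.

In the second event, the run before that first proposal is the run with $v$ deleted. By Lemma 3.2(b), $u$ is free in that run with probability at least $y_u\ge1-L$. Hence
$$\mathbb E[N_uF_v]\ge c_uy_v+c_uc_ve^{R(s)}\int_0^s(1-L)\,\nu .$$
Substituting this and its symmetric version into (5) gives
$$P_{uv}(s)\ge c_uy_v+c_vy_u-c_uc_v+c_uc_ve^{R(s)}\int_0^s(1-2L)\,\nu. \tag{6}$$

The last integral is nonnegative. This is clear if $L(s)\le1/2$. Otherwise, note that $Y\le P_{uv}\le e^{-R}$ implies $z_{uv}\le\nu\le z_{uv}/0.12$. In the second phase $z_{uv}$ is constant and $L$ is linear, so it suffices to observe that
$$\int_\alpha^{1/2}(1-2L)\,dL>0.09>\frac1{0.12}\int_{1/2}^{0.55}(2L-1)\,dL .$$

Write $\xi=1-\sigma$ and $D=Y_0-0.12$. By Lemma 3.1(b),
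$$c_u\ge e^{-\rho}=\min\big\{(Y/Y_0)^{\gamma/D},\ e^{-\alpha/Y_0}(Y/Y_0)^{(\gamma-\alpha)/D}\big\}.$$
The first function is convex in $\xi$, with value $0.1664$ and slope $0.763$ at $\xi=0$. The second is concave, with endpoint values $0.227$ and $0.743$. Therefore
$$c_u,\,c_v\ \ge\ c:=\min\{0.166+0.76\xi,\ 0.225+0.515\xi\}.$$
Also $y_u,y_v\ge0.45+0.363\xi$. Since $c_u\le y_u$ and $c_v\le y_v$, inequality (6) yields $P_{uv}(s)\ge c\,(0.9+0.726\xi-c)$.

Subtract $0.12+0.508\xi$, which is at least $Y$. In the two cases for $c$, the differences are
$$0.001844+0.044196\,\xi-0.02584\,\xi^2\qquad\text{and}\qquad0.031875-0.1129\,\xi+0.108665\,\xi^2 .$$
The first is clearly positive on $[0,1]$, and the second has negative discriminant. So $P_{uv}(s)>Y(s)$. ∎

### 3.4 General Instances

In general graphs, the endpoints of an edge can compete for the same neighbors, and Lemma 3.2(b) fails. We instead lower bound the probability that both endpoints are matched.

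Set $\gamma=0.51$, $\eta=0.3$, and
$$Y=1-2L+0.36L^2=(1-0.2L)(1-1.8L).$$
Then $\alpha\approx0.172792$, $Y_0\approx0.665164$, and
$$I(\sigma)=\frac1{1.6(\gamma-\alpha)}\Big(\ln\frac{1-0.2L}{1-1.8L}-\ln\frac{1-0.2\alpha}{1-1.8\alpha}\Big). \tag{7}$$
In particular $I(1)\approx3.8108$, and Lemma 3.1(c) gives $T\le0.51\,(0.799+1.144)<1$.

Call a vertex *fresh* if it has had no offer. Fresh vertices are free. Let $Q_{uv}(s)$ be the probability that $u$ and $v$ are both fresh. The rule treats an offer between free vertices $u,v$ as follows.

- If both were fresh, select it with probability $\min\{1,Y/Q_{uv}\}$. Such a selection is *clean*.
- Otherwise, select it with probability $\min\{1,(Y-Q_{uv})^+/(P_{uv}-Q_{uv})\}$, where $0/0=0$.

If $P_{uv}\ge Y$, the offer is selected with probability exactly $Y$. The pair $uv$ has a clean selection by time $s$ with probability
$$\mu_{uv}(s)=\int_0^sz_{uv}\min\{1,Q_{uv}/Y\}.$$

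The next lemma says that most of the flow is clean, especially on pairs with large load. Its proof is a calculation, given in Appendix A.

**Lemma 3.5.** *At all times, $\mu_{uv}\ge\max\{0.75\,\ell_{uv},\ 0.88\,\ell_{uv}-0.011L\}$.*

Put $f(A)=(0.13A-0.011)^+$ and $g(A)=0.75A+f(A)$. Then Lemma 3.5 reads $\mu_{uv}\ge L\,g(\ell_{uv}/L)$.

**Lemma 3.6.** *Let $(A_i)$ and $(B_i)$ be probability vectors with $A_i+B_i\le1$ for all $i$. Then $\sum_{i\ne j}g(A_i)g(B_j)\ge0.3605$.*

*Proof.* Expand the sum and drop the terms $f(A_i)f(B_j)\ge0$. What remains is $0.5625-\sum_i\Delta_i$, where
$$\Delta_i=0.5625A_iB_i-0.75\big(f(A_i)(1-B_i)+f(B_i)(1-A_i)\big).$$
Let $C=A_i+B_i$, so that $A_iB_i\le C^2/4$. It suffices to show that $\Delta_i\le0.101\,C$.

If $C\le1/2$, this follows from $\Delta_i\le0.5625\,C^2/4$. Otherwise, $f(A)\ge0.13A-0.011$ gives
$$\Delta_i-0.101\,C\le0.189375\,C^2-0.20675\,C+0.0165 .$$
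The right side is convex, and it is negative at $C=1/2$ and at $C=1$. ∎

**Theorem 3.7.** *Paced Threshold Matching is $0.51$-competitive on general graphs with arbitrary rates.*

*Proof.* We show that $P_{uv}\ge Y$ for all pairs at all times. This holds on an initial interval, which has no offers because every $p_e<1$. Suppose that it holds on $[0,s]$ with $s>0$. As before, it suffices to prove strict inequality at $s$.

Up to time $s$, all types are selected at exactly their planned rates. Hence
$$P_{uv}=1-\ell_u-\ell_v+\Pr[u\text{ and }v\text{ are both matched}].$$

Let $u,v,w,w'$ be distinct. Offers on $uw$ at time $s_1$ and on $vw'$ at time $s_2$ both find fresh endpoints exactly when two regions of the offer process are empty. The process is Poisson, so this has probability at least $Q_{uw}(s_1)Q_{vw'}(s_2)$. Integrating over $s_1$ and $s_2$, both pairs have clean selections with probability at least $\mu_{uw}\mu_{vw'}$.

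These events are disjoint for different $(w,w')$. They are also disjoint from the event that $u$ is matched to $v$. Set $A_w=\ell_{uw}/L$ and $B_w=\ell_{vw}/L$ for $w\notin\{u,v\}$. By Lemma 3.5,
$$P_{uv}\ge1-\ell_u-\ell_v+\ell_{uv}+L^2\sum_{w\ne w'}g(A_w)g(B_{w'}).$$

We have $A_w+B_w\le\ell_w/L\le1$. Let $d=2-\sum_wA_w-\sum_wB_w$. Complete $A$ and $B$ to probability vectors using two separate dummy indices. Since $g(A)\le0.88A$, this increases the double sum by at most $0.88d$. So the original double sum is at least $0.3605-0.88d$, by Lemma 3.6.

Moreover, $dL=2L-\ell_u-\ell_v+2\ell_{uv}\le2(2L-\ell_u-\ell_v+\ell_{uv})$. Therefore
$$P_{uv}\ge1-2L+\frac{dL}2+L^2(0.3605-0.88d)\ge1-2L+0.3605L^2>Y,$$
where we used $0<L\le0.51$. ∎

## 4 Hardness Results

**Theorem 4.1.** *For every $\delta>0$, no online algorithm is better than $\gamma^*$-competitive on $\delta$-small bipartite instances.*

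In this section $\gamma=\gamma^*$. For $k\in[0,1]$, define
$$y(k)=1-\gamma h(k),\qquad\tau(k)=\int_0^k\frac{\gamma}{y^2},\qquad\pi(k)=\int_0^k\frac{2\gamma}{y^3}.$$
The function $y$ is increasing and concave, with $y'=\gamma\ln(1/k)$. By (1), $\tau(1)=1$. The function $\pi$ will supply the edge weights. For $p\ge0$, let
$$H(p)=1+\int_0^\infty\big(\pi(e^{-q})-p\big)^+dq,\qquad W=1+\int_0^1\pi(k)\,dk .$$

The next lemma provides the potential that bounds every online algorithm.

**Lemma 4.2.** *There is a continuously differentiable increasing function $\phi$ on $[0,1]$ such that:*

*(a) $\phi(0)=0$ and $\phi(1)=\gamma W$;*

*(b) $\phi'(\theta)=H\big(\phi(\theta)+\theta\phi'(\theta)\big)$;*

*(c) $\theta\phi'(\theta)$ is non-decreasing.*

*Proof.* The map $k\mapsto\theta=y(k)\tau(k)$ is an increasing bijection of $[0,1]$. Define $\phi(\theta)=\pi(k)-\tau(k)/y(k)$. Then
$$\frac{d\phi}{dk}=\frac{\gamma}{y^3}+\frac{\tau y'}{y^2}=\frac1{y^2}\cdot\frac{d\theta}{dk}.$$
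So $\phi'=1/y^2$, which extends continuously to $k=0$. It follows that $\theta\phi'=\tau/y$ and $\phi+\theta\phi'=\pi$.

(a) Clearly $\phi(0)=0$ and $\phi(1)=\pi(1)-1$. Integrating (1) by parts gives
$$\gamma+\gamma\int_0^1k\ln(1/k)\,\pi'=1.$$
Also $\gamma\int_0^1h\pi'=\int_0^1(1-y)\pi'=\pi(1)-2$. Add these two identities and use $h+k\ln(1/k)=1-k$. This gives $\gamma W=\gamma+\gamma\int_0^1(1-k)\pi'=\pi(1)-1$.

(b) The functions $H(\pi(k))$ and $1/y(k)^2$ both equal $1$ at $k=1$. Both have derivative $-\pi'(k)\ln(1/k)$.

(c) We have $(\tau/y)'=\gamma\big(1-\tau y\ln(1/k)\big)/y^3$. Since $y$ lies above its chord on $[0,k]$, we get $\tau(k)\le\gamma k/(y(0)y(k))$. Hence
$$\tau y\ln(1/k)\le\frac{\gamma}{1-\gamma}\,k\ln(1/k)\le\frac{\gamma}{e(1-\gamma)}<1. \qquad∎$$

**Hard Instance.** Fix a small $\epsilon$ such that $1/\epsilon$ is an integer larger than $\pi(1)$. Define the decreasing values
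$$\omega_0=1/\epsilon,\qquad\omega_i=\pi(e^{-i\epsilon})\quad(1\le i\le1/\epsilon^2).$$
Since $\pi$ is increasing,
$$\sum_i\epsilon\,(\omega_i-p)^+\le H(p)\qquad\text{for all }p\ge0. \tag{8}$$

Let $J$ be an integer and $N$ a multiple of $1/\epsilon$. There are levels $1,\dots,J+1$, and level $j$ has $n_j=N^j$ vertices. For $j\le J$, join each vertex of level $j$ to each vertex of level $j+1$ by one type of every *class* $i$. This type has rate $\epsilon/n_{j+1}$ and weight $\omega_i/n_j$.

The graph is bipartite, and it is $\delta$-small for large $N$. Its total rate $m$ is an integer that grows with $N$, so Lemma 2.1 applies.

*Proof of Theorem 4.1.* **The offline value.** Let each vertex of level $j\le J$ pick a heaviest arrived edge to level $j+1$, if there is one, breaking ties at random. Each class arrives at that vertex with total rate $\epsilon$. So the expected weight of its pick is $W_\epsilon/n_j$, where
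$$W_\epsilon=\sum_i\omega_i\,(1-e^{-\epsilon})\,e^{-i\epsilon}\ \longrightarrow\ W\qquad(\epsilon\to0).$$

Discard the pick of $u$ if $u$ is picked from level $j-1$, or if another vertex of level $j$ picks the same endpoint. The endpoints of the picks are uniform and independent. So, given its weight, a pick is discarded with probability at most $2/N$. The remaining picks form a matching. Therefore
$$\mathbb E[\mathsf{OPT}]\ge J\,(1-2/N)\,W_\epsilon .$$

**The online value.** Fix any online algorithm. Let $t$ now denote the remaining time, and let $X_j$ be the fraction of level $j$ that is free. Define
$$U(X,t)=X\phi(Xt),\qquad\Phi=\sum_{j=1}^{J+1}U(X_j,t).$$
The function $U$ is continuously differentiable on $[0,1]^2$, with $U_X\ge0$ and $U_t=X^2\phi'(Xt)$. Lemma 4.2(b) says that $H(U_X)=\phi'(Xt)$.

Class-$i$ edges between free vertices of levels $j$ and $j+1$ arrive at rate $\epsilon\,n_jX_jX_{j+1}$. Selecting one earns $\omega_i/n_j$. It decreases $\Phi$ by at least $(U_X(X_j,t)-o(1))/n_j$, since the term of level $j+1$ cannot increase. Here $o(1)$ refers to $N\to\infty$ with $\epsilon$ and $J$ fixed. It is uniform over states, because $U_X$ is uniformly continuous.

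By (8), in every state, the expected rate of increase of (collected weight) $+\ \Phi$ is therefore at most
$$\sum_{j=1}^{J}X_{j+1}\cdot X_j\phi'(X_jt)-\sum_{j=1}^{J+1}X_j\cdot X_j\phi'(X_jt)+o(1). \tag{9}$$

Add the nonnegative term $X_1\cdot X_{J+1}\phi'(X_{J+1}t)$ to the first sum. That sum then pairs the numbers $X_j\phi'(X_jt)$ with a permutation of the numbers $X_j$. By Lemma 4.2(c), $X\phi'(Xt)$ is non-decreasing in $X$. So the rearrangement inequality shows that (9) is at most $o(1)$.

Initially $\Phi=(J+1)\phi(1)$, and at the end $\Phi=0$. By Lemma 4.2(a),
$$\frac{\mathbb E[\mathsf{ALG}]}{\mathbb E[\mathsf{OPT}]}\le\frac{(J+1)\,\gamma^*W+o(1)}{J\,(1-2/N)\,W_\epsilon}.$$
Let $N\to\infty$, then $J\to\infty$, and then $\epsilon\to0$. ∎

## 5 Conclusion

We determined the optimal ratio $\gamma^*\approx0.613$ for edge-weighted KIID edge arrivals with vanishing rates. For arbitrary rates, we showed that the optimal ratio lies strictly between $1/2$ and $1-1/e$.

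The main remaining question is whether $\gamma^*$ is achievable on every instance. The obstacle for our analysis is pairs of vertices that carry a constant amount of LP mass. Our upper bound needs both weights and small rates. So it does not settle the unweighted problem, or whether $1-1/e$ can be beaten with weights and integral rates.

## Appendix A. Missing Proofs and Calculations

**Proof of Lemma 2.1.** Let $\mathrm{on}(n)$ and $\mathrm{off}(n)$ be the optimal expected online and offline values with $n$ i.i.d. arrivals. Both are non-decreasing in $n$. Both are non-increasing after division by $n$. To see this, place $n'<n$ real arrivals at random positions among $n$, simulate the others, and keep the real edges of the resulting matching.

Let $Z\sim\mathrm{Poisson}(m)$. Since $\mathbb E|Z-m|\le\sqrt m$, we have $|\mathbb E[\mathrm{off}(Z)]-\mathrm{off}(m)|\le\mathrm{off}(m)/\sqrt m$.

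To run a Poisson algorithm in the KIID model, sample $Z$ and the arrival times. If $Z\le m$, use the first $Z$ real arrivals. Otherwise, place the $m$ real arrivals at random positions and simulate the rest. The expected loss is at most $\mathbb E[\mathrm{off}(Z)(Z-m)^+/Z]\le\mathrm{off}(m)/\sqrt m$.

Conversely, let $n=\lfloor m-m^{2/3}\rfloor$, and run the optimal $n$-arrival algorithm on the first Poisson arrivals. By Chebyshev's inequality, it earns at least $\Pr[Z\ge n]\,\mathrm{on}(n)\ge(1-O(m^{-1/3}))\,\mathrm{on}(m)$. ∎

**The acceptance rules are well defined.** The state of the algorithm consists of the sets of free and fresh vertices. Its distribution satisfies a finite system of forward equations.

Up to bounded deterministic factors, every nonlinear term has the form $\psi\min\{1,c/\Psi\}$. Here $c\ge0$ is a given function of time, $\psi$ is a state probability, and $\Psi$ is a sum of state probabilities that includes $\psi$. Such terms are Lipschitz, uniformly in $c$. So the system has a unique solution, which determines $P_{uv}$ before any edge arrives.

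**Proof of Lemma 3.5.** In the first phase, Lemma 3.1(b) gives $Q_{uv}/Y\ge e^{-2L/Y}/Y$. This expression decreases with $L$, because $-2\le dY/dL\le0$. At $L=\alpha$ it is about $0.894$. So at least a $0.88$ fraction of the first-phase flow is clean.

Let $\zeta$ be the total second-phase flow of the pair $uv$. Offers between $u$ and $v$ are counted at both endpoints in Lemma 3.1(b), and their expected number is at least $\zeta I$. Hence
$$Q_{uv}/Y\ \ge\ \kappa_\zeta(\sigma):=e^{-2\rho+\zeta I}/Y .$$
Since $\sigma\le L/0.51$, it suffices to prove that
$$\int_0^\sigma\min\{1,\kappa_\zeta\}\ge0.75\,\sigma\qquad\text{and}\qquad\zeta\int_0^\sigma\big(0.88-\min\{1,\kappa_\zeta\}\big)\le0.0055\,\sigma. \tag{10}$$

*Shape of $\kappa_\zeta$.* The two branches of $\rho$ cross at $I_c=1/Y_0\approx1.50339$. Differentiating in $\sigma$ gives
$$Y\cdot(\ln\kappa_\zeta)'=\zeta-0.72(\gamma-\alpha)L-2\alpha\cdot\mathbf 1[I>I_c].$$
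The right side decreases with $\sigma$. So $\kappa_\zeta$ is unimodal, starting from $0.894$, and $\kappa_0$ is decreasing.

For $\zeta=0.145$, the peak is at $I=I_c$. There, (7) gives $L\approx0.39324$ and $Y\approx0.26919$, while $e^{-2\rho+\zeta I}\approx0.26835$. Thus $\kappa_\zeta<1$ whenever $\zeta\le0.145$.

*Average of $\kappa_\zeta$.* Let $K(\zeta)=\int_0^1\kappa_\zeta\,d\sigma$. Changing the variable to $I$ gives
$$K(\zeta)=\frac{e^{-2\alpha I_c}-e^{-(2\gamma-\zeta)I_c}}{2(\gamma-\alpha)-\zeta}+\frac{e^{-(2\gamma-\zeta)I_c}-e^{-(2\gamma-\zeta)I(1)}}{2\gamma-\zeta}.$$
From this formula, $K(0)\approx0.7534$, $K'(0)\approx0.781$ and $K(0.145)\approx0.8826$. The function $K$ is convex, so $K(\zeta)\ge0.75+0.78\,\zeta$.

*Proof of (10).* The first inequality holds because $\min\{1,\kappa_\zeta\}\ge\kappa_0$, and $\kappa_0$ is decreasing with average above $0.75$.

For the second, first let $\zeta\le0.145$. By unimodality, $0.88-\kappa_\zeta$ is positive only on a final interval, where it is increasing. So its average over $[0,\sigma]$ is at most $(0.88-K(\zeta))^+$. The left side of the inequality is therefore at most
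$$\sigma\,\zeta\,(0.13-0.78\,\zeta)^+\le0.0055\,\sigma .$$
For $\zeta>0.145$, we have $\min\{1,\kappa_\zeta\}\ge\kappa_{0.145}$. Since $K(0.145)>0.88$, the same averaging argument shows that the left side is nonpositive. ∎
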